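\documentclass[12pt, a4paper]{amsart}
\usepackage[a4paper, textheight=24truecm, textwidth=16truecm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\spe}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand\dm{\mathcal{DM}}
\newcommand\dmc{\mathcal{DM}_c}
\newcommand\wchow{w_{\mathrm{Chow}}}
\newcommand\mbm{\mathcal{M}^{BM}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\ga{\mathfrak{a}}
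\newcommand\gb{\mathfrak{b}}
\newcommand\gd{\mathfrak{d}}
\newcommand\gs{\mathfrak{s}}
\numberwithin{equation}{section}

\begin{document}
\title[Chow weight structures without excellence]{On Chow weight structures for $cdh$-motives over non-excellent schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a Noetherian scheme over a field, and let $\dmc(S)$ be the category of constructible $cdh$-motives over $S$, with the exponential characteristic inverted in the coefficients. Bondarko and Ivanov constructed a bounded Chow weight structure on $\dmc(S)$ for $S$ excellent, separated and of finite dimension. We prove that it exists as soon as $S$ is J-2, that is, as soon as regular loci of finite type $S$-schemes are open. No condition on formal fibres, catenarity, dimension or separatedness is needed.

For an arbitrary Noetherian $S$ we give a necessary and sufficient condition for the existence of this weight structure. In dimension one it says that almost all points of $S$ are geometrically unibranch. It fails for a certain regular surface.

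The main step is to show that the six operations preserve constructible motives over J-2 schemes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the class of base schemes over which constructible motives have weights. We work with schemes over a prime field of characteristic $p\ge 0$, and with coefficients in a commutative ring $R$ in which $p$ is invertible if $p>0$.

We first recall what is known. The Chow weight structure $\wchow$ on geometric motives over a perfect field was defined by Bondarko \cite{Bon10, Bon11}. For rational motives over an excellent base it is due to H\'ebert \cite{Heb} and Bondarko \cite{Bon14}. Bondarko and Ivanov \cite[Theorem 2.1.3]{BI} constructed it on the category $\dmc(S)$ of constructible $R$-linear $cdh$-motives, for $S$ excellent, separated and finite dimensional. Variants for other motivic categories are considered in \cite{BL, BS}. To our knowledge, all earlier constructions on constructible motives assume the base to be at least quasi-excellent. They depend on resolution of singularities, on alterations, or on Gabber's local uniformization. (Weight structures on the big categories are easier to obtain, see \cite{Bon13, BK}; the difficulty is to restrict them to constructible objects.)

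Quasi-excellence consists of two conditions: formal fibres are geometrically regular, and regular loci are open. The second one is called J-2. Our main result, Theorem \ref{tmain}, is that \emph{$\wchow$ exists and is bounded over every Noetherian J-2 scheme}. It has the usual weight-exactness properties and can be detected at points. This applies, for instance, to schemes that admit no proper surjection from a regular scheme. Over such a scheme the heart of $\wchow$ is strictly larger than the category of Chow motives (Remark \ref{rfinal}(1)).

One would like to have the theorem for all Noetherian schemes, but in this generality it is false. Theorem \ref{tcrit} says that $\wchow$ exists over a Noetherian $S$ if and only if having non-negative weights is an open condition on $S$. In \S\ref{sneg} we turn this into a geometric criterion in dimension one, and we exhibit a regular surface over which $\wchow$ does not exist.

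Most of the work goes into proving that the six operations preserve constructibility over J-2 schemes (Theorem \ref{tfin}). For finite dimensional quasi-excellent schemes this is \cite[Theorem 6.4]{CD15}, which follows Gabber's proof for \'etale sheaves \cite[Exp.~XIII]{ILO}. Our starting point is a base change theorem (Theorem \ref{tbc}), deduced from the Milnor excision of \cite{EHIK}. It contains a motivic version of the Fujiwara--Gabber theorem \cite{Fuj}; the \'etale version is used in \cite[Exp.~XIII, \S2.3]{ILO} to treat non-excellent bases of small dimension. Next we study motives over $C[[t_1,\dots,t_c]]$ for an arbitrary domain $C$. Here we borrow Deligne's global-to-local argument \cite{Del} and the idea of Gabber's partial algebraization \cite[Exp.~V]{ILO}. The formal neighbourhood of a regular subscheme need not retract onto it, so one more step is required. We give separate arguments for this step in positive and in zero characteristic.

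We keep two assumptions of \cite{BI}: the base contains a field, and $p$ is invertible in $R$. We prove nothing about $p$-torsion coefficients.

\section{Preliminaries}

In \S\ref{sbc} we prove the base change theorem. The rest of this section is standard.

\subsection{Notation}
\begin{itemize}
\item $k$ is a prime field of characteristic $p\ge0$, and $R\neq 0$ is a commutative $\Z[\frac1p]$-algebra (any commutative ring if $p=0$). All other rings are commutative $k$-algebras. All schemes are quasi-compact quasi-separated $k$-schemes. They are Noetherian only when we say so.

\item A Noetherian scheme is \emph{J-2} if every scheme of finite type over it has open regular locus.

\item For a point $x\in S$ we write $\kappa(x)$ for the residue field and $S_x$ for $\spe\mathcal O_{S,x}$.

\item To \emph{shrink} a domain $C$ is to replace it by $C[1/g]$ for some $g\ne0$.

\item An algebra is \emph{ind-smooth} (resp.\ \emph{ind-polynomial}) if it is a filtered colimit of smooth algebras (resp.\ of polynomial algebras in finitely many variables). Both classes of ring maps are stable under base change, composition and filtered colimits. Ind-polynomial maps are injective. If $F_1\subset F_2$ are modules with flat quotient, then $\Sym F_2$ is ind-polynomial over $\Sym F_1$, by Lazard's theorem.

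\item In a triangulated category, $M\perp N$ means $\Hom(M,N)=0$. The \emph{envelope} of a class of objects is its closure under extensions and retracts. The subcategory \emph{generated} by a class is the envelope of all its shifts.
\end{itemize}

\subsection{On $cdh$-motives}

We will need some non-Noetherian schemes. So we define $\dm(X)$ as the category of modules, in the stable motivic homotopy category of $X$, over the pullback of the motivic cohomology spectrum $HR$ of $k$. For $X$ Noetherian of finite dimension this is the category $\mathrm{DM}_{cdh}(X,R)$ used in \cite{BI}; see \cite[Theorem 5.1]{CD15}. Its unit is $R_X$. Its compact objects are called \emph{constructible} and form the subcategory $\dmc(X)$. Pullbacks are often denoted by subscripts, and colimits of motives are homotopy colimits.

\begin{theorem}\label{tcd}
\begin{enumerate}
\item\label{igen} $\dm(X)$ is compactly generated by the Tate twists of the motives $M_X(Y)$ of smooth $X$-schemes. Inverse images are monoidal and preserve constructibility. Constructibility is Zariski local.

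\item\label{isix} For $f$ separated of finite type there is an adjunction $f_!\dashv f^!$. The functor $f_!$ commutes with arbitrary base change, equals $f_*$ for proper $f$, and preserves constructibility for finitely presented $f$. If $f$ is smooth of relative dimension $d$, then $f^!\cong f^*(d)[2d]$. Direct images commute with smooth base change.

\item\label{iloc} For a closed immersion $i$ with quasi-compact open complement $j$, the functors $i_*$, $j_!$, $j_*$ are fully faithful, and there are distinguished triangles $j_!j^*M\to M\to i_*i^*M$ and $i_*i^!M\to M\to j_*j^*M$.

\item\label{icont} (Continuity.) Let $X=\varprojlim X_\alpha$ be a filtered limit with affine transition maps. Then $\dmc(X)$ is the $2$-colimit of the $\dmc(X_\alpha)$. Moreover, $\Hom(K_X,N_X)=\varinjlim\Hom(K_{X_\alpha},N_{X_\alpha})$ for motives $K,N$ over some $X_{\alpha_0}$ with $K$ constructible.

\item\label{iuh} If $f$ is a universal homeomorphism, then $f^*$ is an equivalence.

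\item\label{imil} (Milnor excision.) Suppose that $A\to A'$ maps an ideal $J$ isomorphically onto an ideal of $A'$. Then every motive over $A$ is the homotopy fibre product of the direct images of its pullbacks to $A'$ and to $A/J$ over the direct image of its pullback to $A'/J$.

\item\label{iproj} If $X$ is Noetherian of finite dimension, then $\dmc(X)$ is generated by the $\pi_*R_Y(n)$ with $\pi:Y\to X$ projective. If $X$ is separated of finite type over a field, then regular $Y$ suffice.

\item\label{idual} Over a field every constructible motive is dualizable.

\item\label{iend} $\End(R_X)=R$ for $X$ affine, connected and regular. If $V$ is smooth over a field and has a zero-cycle of degree one, then $M(V)\to R$ has a section.
\end{enumerate}
\end{theorem}
\begin{proof}
For (\ref{igen})--(\ref{icont}) see \cite{CD19, CD15} and, for non-Noetherian schemes, \cite[Appendix C]{Hoy}. Assertion (\ref{iuh}) follows from \cite[Theorem 2.1.1]{EK}, and (\ref{imil}) from \cite[Theorem 1.1]{EHIK}. Assertion (\ref{iproj}) is \cite[Proposition 4.2.13]{CD19} together with \cite[Proposition 7.2]{CD15}. It implies (\ref{idual}), since by (\ref{iuh}) the field may be assumed perfect. The first part of (\ref{iend}) reduces to smooth varieties by Popescu's theorem \cite[Tag 07GC]{St}. In the second part the section is the cycle itself, viewed as a finite correspondence.
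\end{proof}

Let $x$ be a point of a Noetherian scheme $S$, and let $i$ be the immersion of its closure. We write $x^*N$ for the pullback of $N\in\dm(S)$ to $\kappa(x)$, and $x^!N$ for the pullback of $i^!N$ to $\kappa(x)$. Both depend only on $N_{S_x}$ (for $x^!$ see Lemma \ref{lacyc}(2) below).

\begin{lemma}\label{lpoints}
Let $S$ be Noetherian, $M\in\dmc(S)$ and $N\in\dm(S)$.
\begin{enumerate}
\item If $x^*M\perp x^!N$ for all $x\in S$, then $M\perp N$.
\item If $x^*N=0$ for all $x\in S$, then $N=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A morphism $M\to N$ vanishes at a generic point of $S$, hence on a non-empty open subset. So it comes from $\Hom(i^*M,i^!N)$, where $i$ is the immersion of the complement. This group is zero by Noetherian induction.

2. By assertion 1 it suffices to prove that $x^!N=0$ for all $x$. We use induction on $\dim S_x$. By assertion 1 and the inductive assumption, $N$ vanishes on $S_x\setminus\{x\}$. Hence $x^!N\cong x^*N=0$.
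\end{proof}

\subsection{A base change theorem}\label{sbc}

Let $i:Z\to S$ be a closed immersion with quasi-compact complement $j:U\to S$. For an $S$-scheme $X$ and $N\in\dm(U)$ we put
$$\chi_X(N)=i_X^*j_{X*}(N_{U\times_SX})\in\dm(Z\times_SX).$$

\begin{definition}
A morphism $f:X\to S$ is \emph{acyclic along $Z$} if the base change map $f_Z^*\chi_S(N)\to\chi_X(N)$ is invertible for all $N\in \dm(U)$.
\end{definition}

We have $i^!j_!\cong\chi_S[-1]$. So $f$ is acyclic if and only if $f_Z^*i^!\to i_X^!f^*$ is invertible. The property is Zariski local on $X$ and on $S$, and it is stable under composition.

\begin{lemma}\label{lacyc}
\begin{enumerate}
\item Let $X=\varprojlim X_\alpha$ be a filtered limit of $S$-schemes with affine transition maps. Then $\chi_X(N)$ is the colimit of the pullbacks of the $\chi_{X_\alpha}(N)$, and $\Hom(R,\chi_X(N))=\varinjlim\Hom(R,\chi_{X_\alpha}(N))$.

\item Such limits of acyclic morphisms are acyclic. In particular, ind-smooth ring maps are acyclic.

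\item Let $t$ be a non-zero-divisor of a ring $P$, and let $J$ be an ideal with $tJ=J$. Then $P\to P/J$ is acyclic along $V(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For a compatible system of motives $F_\alpha\in\dm(X_\alpha)$ with transition maps $(F_\alpha)_{X_\beta}\to F_\beta$, and for a constructible $K$, continuity gives
$$\Hom(K_X,\varinjlim (F_\alpha)_X)=\varinjlim\Hom(K_{X_\alpha},F_\alpha).$$
Take $F_\alpha=j_{X_\alpha*}N$. By adjunction and continuity over $U$, the right hand side is $\Hom(K_X,j_{X*}N)$. So $j_{X*}N=\varinjlim(F_\alpha)_X$. Now restrict to $Z$, and apply the displayed formula to the system $\chi_{X_\alpha}(N)$.

2. This follows from assertion 1 and smooth base change.

3. The map $P\to P[1/t]$ sends $J$ isomorphically onto an ideal. Let $a$ be the immersion of $\spe P/J$. Apply $i^!$ to the square of Theorem \ref{tcd}(\ref{imil}) for a motive $M$. Two corners are direct images from $P[1/t]$, so they are killed by $i^!$. Thus $i^!M\cong i^!a_*a^*M$. Since $a$ is an isomorphism over $V(t)$, this is the assertion.
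\end{proof}

\begin{theorem}\label{tbc}
Let $A\to B$ be a ring map, and let $I\subset A$ be a finitely generated ideal such that
$$\gr_I(A)\otimes_{A/I}B/IB\longrightarrow\gr_{IB}(B)$$
is bijective. Suppose either that $B/IB$ is smooth over $A/I$, or that $A$ is Noetherian and $B/IB$ is ind-smooth over $A/I$. Then $A\to B$ is acyclic along $V(I)$.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to a principal ideal.} Blow up $I$ and $IB$. By proper base change, $\chi_A$ and $\chi_B$ are the direct images of the functors $\chi$ of the blow-ups. By assumption, the second exceptional divisor is the base change of the first one along $A/I\to B/IB$. So, by proper base change again, it suffices to treat the charts $A[I/t]\to B[IB/t]$ for $t\in I$. They inherit our assumptions. Thus we may suppose that $I=(t)$, where $t$ is a non-zero-divisor in both $A$ and $B$.

\emph{Step 2.} Let $\varphi:P\to B$ be a map from a smooth $A$-algebra, and let $b\in B$. We claim that $\varphi$ factors through a smooth $A$-algebra $P'$ whose image contains $b$, and such that $\varphi^{-1}(tB)$ is mapped into $tP'$. The construction resembles the lifting step in the proof of Popescu's theorem; cf.\ \cite[Tag 07CM]{St}.

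The map $P/t\to B/t$ factors through a smooth $A/t$-algebra $\bar Q$ in which $\varphi^{-1}(tB)$ becomes zero. Indeed, in the first case we take $\bar Q=B/t$, and in the second case the ideal $\varphi^{-1}(tB)$ is finitely generated. A smooth algebra is a retract of a standard smooth one \cite[Tag 07CH]{St}. So we may assume that $\bar Q=A[x_1,\dots,x_n]/(t,f_1,\dots,f_r)$, where $(\partial f_l/\partial x_m)$ has rank $r$ everywhere on $\spe\bar Q$. Lift the image of $x$ to $\xi\in B^n$, and write $f_l(\xi)=t\zeta_l$. The algebra
$$Q=A[x,z_1,\dots,z_r,v]/(f_1-tz_1,\dots,f_r-tz_r)$$
is smooth by the Jacobian criterion. It maps to $B$ by $(x,z,v)\mapsto(\xi,\zeta,b)$. We obtain a map $P\to\bar Q\to Q/t$ compatible with the maps to $B/t$.

Let $\ga$ be the kernel of $P\otimes_AQ\to Q/t$, and let $P'=(P\otimes_AQ)[\ga/t]$ be the affine blow-up algebra. Since $\ga B\subset tB$, the map $P\otimes_AQ\to B$ extends to $P'$. Also $\varphi^{-1}(tB)\otimes1\subset\ga\subset tP'$. It remains to see that $P'$ is smooth over $Q$. This is clear away from $V(t)$. The points of $\spe P'/t$ lie over $V(\ga)$, which is a section over $Q/t$ of a smooth $Q$-scheme. So near any point of $V(\ga)$ the algebra $P\otimes_AQ$ is \'etale over a polynomial ring $Q[y]$, with $\ga=(t,y)$. Affine blow-ups commute with flat base change. Hence $P'$ is locally \'etale over the polynomial ring $Q[y/t]$, and the claim is proved.

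\emph{Step 3.} Let $E\subset B$ be countable. Iterating Step 2 we get an ind-smooth algebra $P=\varinjlim_{n}P_n$ and a map $\varphi:P\to B$ with $E\subset\varphi(P)$ and $\varphi^{-1}(tB)=tP$. Let $J$ be its kernel. Then $J\subset tP$, and so $J=tJ$ because $t$ is a non-zero-divisor in $B$. By Lemma \ref{lacyc}(2,3) the map $A\to\varphi(P)$ is acyclic. The subalgebras $\varphi(P)$ obtained in this way are countably generated over $A$. Hence they form a directed family with union $B$, and Lemma \ref{lacyc}(2) finishes the proof.
\end{proof}

In particular, the $I$-adic completion of a Noetherian ring is acyclic along $V(I)$. We also recover absolute purity (cf.\ \cite[Proposition 6.2]{CD15}) in the following form.

\begin{corollary}\label{cpur}
Let $Y$ be affine Noetherian, and let $i:T\to Y$ be the immersion of a regular scheme defined by a regular sequence of length $d$. Then $i^!R_Y\cong R_T(-d)[-2d]$.
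\end{corollary}
\begin{proof}
The sequence gives a morphism $Y\to\A^d_k$. By Popescu's theorem $T$ is ind-smooth over $k$. So this morphism is acyclic along the origin.
\end{proof}

\subsection{Weight structures}\label{sws}

A \emph{weight structure} $w$ on a triangulated category $\mathcal C$ is a pair of retract-closed classes $\mathcal C_{w\le0}$, $\mathcal C_{w\ge0}$, stable under $[-1]$ and $[1]$ respectively, such that $\mathcal C_{w\le0}\perp\mathcal C_{w\ge0}[1]$ and every $M$ fits into a distinguished triangle $M'\to M\to M''$ with $M'\in\mathcal C_{w\le0}$ and $M''\in\mathcal C_{w\ge0}[1]$. Its \emph{heart} is the intersection of the two classes. It is \emph{bounded} if every object lies in a shift of each class; the heart then generates $\mathcal C$.

We use the following results of Bondarko; see \cite[Proposition 1.4.2]{BI}.

\begin{proposition}\label{pws}
\begin{enumerate}
\item Each of the classes $\mathcal C_{w\le0}$ and $\mathcal C_{w\ge0}[1]$ is the orthogonal of the other.
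\item Let $\mathcal C$ be idempotent complete and generated by a class $H$ with $H\perp H[r]$ for all $r>0$. Then the envelopes of $\bigcup_{r\le0}H[r]$ and of $\bigcup_{r\ge0}H[r]$ form a bounded weight structure.
\item A bounded weight structure on the compact objects of a compactly generated category extends to the whole category.
\end{enumerate}
\end{proposition}

\section{On constructibility over J-2 schemes}

A motive over a domain $C$ will be called \emph{generically constructible} if it becomes constructible after shrinking $C$. Such motives form a thick subcategory of $\dm(C)$.

\subsection{Two lemmas}

\begin{lemma}\label{lgen}
Let $C$ be a domain, let $f:V\to\spe C$ be separated of finite presentation, and let $N\in\dmc(V)$. Then $f_*N$ is generically constructible.
\end{lemma}
\begin{proof}
By Theorem \ref{tcd}(\ref{iuh}) we may assume that the fraction field of $C$ is perfect. Apply Theorem \ref{tcd}(\ref{iproj}) to the generic fibre of $V$ and spread out. This reduces us to $N=\pi_*R_Y$ with $Y$ smooth over $C$. Then $f_*N=\underline{\Hom}(M_C(Y),R_C)$. By Theorem \ref{tcd}(\ref{icont},\ref{idual}), $M_C(Y)$ is dualizable after shrinking $C$. Its dual is then dualizable, hence compact.
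\end{proof}

The next lemma replaces Elkik's approximation theorem in Gabber's partial algebraization. Local constancy statements of this kind are familiar in rigid analytic geometry.

\begin{lemma}\label{lrig}
Let $h$ be a non-zero-divisor in the Jacobson radical of a ring $A$, and let $\chi$ be taken with respect to $V(h)$. Let $\delta\in k[x_1,\dots,x_m]$, and let $N$ be a dualizable motive over $\{\delta\ne0\}\subset\A^m_k$. Let $s\in A^m$ be such that $\delta(s)$ divides $h$; thus $s^*N$ is a motive over $A[1/h]$.

Then there is an $n$ such that for all $s'\equiv s\pmod{h^n}$ the element $\delta(s')$ divides $h$ and $\chi_A(s'^*N)\cong\chi_A(s^*N)$.
\end{lemma}
\begin{proof}
For an $A$-algebra $P$ we define a category $\mathcal R(P)$. Its objects are the dualizable motives over $P[1/h]$, and
$$\Hom_{\mathcal R(P)}(L,L')=\Hom(R,\chi_P(L^\vee\otimes L')).$$
Composition and identities come from the lax monoidal structure of $\chi_P=i^*j_*$. The same structure makes $L\mapsto\chi_P(L)$ a functor on $\mathcal R(P)$. The base change maps for $\chi$ are monoidal, so a map $P\to P'$ induces a functor $\mathcal R(P)\to\mathcal R(P')$.

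For $n\ge2$ introduce $m$-tuples of variables $y_n$, related by $y_n=hy_{n+1}$, and put $x=s+h^ny_n$. Then $\delta(x)=\delta(s)e$ with $e\in1+hA[y_2]$. Let $P_n=A[y_n][1/e]$ and $P=\varinjlim P_n$. The kernel $J$ of the map $P\to A$, $y_n\mapsto0$, satisfies $hJ=J$. By Lemma \ref{lacyc}(3) the functor $\mathcal R(P)\to\mathcal R(A)$ is fully faithful. It sends both $x^*N$ and $(s^*N)_{P[1/h]}$ to $s^*N$, so these two objects are isomorphic in $\mathcal R(P)$. By Lemma \ref{lacyc}(1) they are already isomorphic in some $\mathcal R(P_n)$.

Let $s'=s+h^na$. The elements of $1+hA$ are units, so $y_n\mapsto a$ defines a map $P_n\to A$, and $\delta(s')$ is a unit multiple of $\delta(s)$. Pulling back along this map, we get $s'^*N\cong s^*N$ in $\mathcal R(A)$. It remains to apply $\chi_A$.
\end{proof}

\subsection{Motives over power series rings}

\begin{proposition}\label{pser}
Let $C$ be any domain, let $A=C[[t_1,\dots,t_c]]$, and let $o:\spe C\to\spe A$ be the zero section. Then $o^!M$ is generically constructible for every $M\in\dmc(A)$.
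\end{proposition}
\begin{proof}
We use induction on $c$, for all $C$ at once; the case $c=0$ is trivial. By Theorem \ref{tbc} the map $C[[t]]\to C[1/g][[t]]$ is acyclic along the zero section, so we are free to shrink $C$. Put $A_0=C[[t_1,\dots,t_{c-1}]]$ and $u=t_c$.

\emph{Step 1: $M$ is the pullback of some $M_0\in\dmc(A_0[u])$.} Extend $M_0$ by zero to $\PP^1_{A_0}$. Let $N\in\dm(\PP^1_C)$ be its $!$-restriction to $t_1=\dots=t_{c-1}=0$, and let $\sigma$ be the zero section of $\PP^1_C$. Theorem \ref{tbc} for $A_0[u]\to A$ gives $o^!M\cong\sigma^!N$. Denote the projections of both projective lines by $\pi$.

We use the inductive assumption twice. First, we apply it to $\pi_*M_0$ and find that $\pi_*N$ is generically constructible. Second, we apply it to the domain $C[u]$. By Theorem \ref{tbc} the map $A_0[u]\to C[u][[t_1,\dots,t_{c-1}]]$ is acyclic along $t_1=\dots=t_{c-1}=0$. Hence $N$ is constructible on $V=\{e\ne0\}\subset\A^1_C$ for some non-zero $e\in C[u]$.

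After shrinking $C$ and $V$ we may assume that $e=u^le_1$, with $l\ge1$ and $e_1(0)$ invertible. Then the zero section is open and closed in $T=\PP^1_C\setminus V$. So $\sigma^!N$ is a direct summand of the first term of the triangle
$$\pi_*i_{T*}i_T^!N\to\pi_*N\to(\pi|_V)_*N_V.$$
The third term is generically constructible by Lemma \ref{lgen}. Hence so is $\sigma^!N$.

\emph{Step 2: the choice of coordinates.} Now let $M$ be arbitrary. It comes from a constructible motive $M_1$ over a finitely generated $k$-subalgebra $A_1\subset A$. Choose a separating transcendence basis $s=(s_1,\dots,s_m)$ in $A_1$. For a suitable $\delta\ne0$ the morphism $\nu:\spe A_1[1/\delta(s)]\to\{\delta\ne0\}\subset\A^m_k$ is finite \'etale. By Theorem \ref{tcd}(\ref{icont},\ref{idual}) we may also assume that $N=\nu_*M_1$ is dualizable. Put $h=u\delta(s)$, and let $j$ be the immersion of $\spe A[1/h]$. Since $\nu^*\nu_*M_1\to M_1$ splits, $j^*M$ is a retract of $s^*N$.

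As $h\ne0$, a substitution $t_l\mapsto t_l+u^{n_l}$ ($l<c$) makes $h(0,\dots,0,u)$ non-zero. After shrinking $C$, this series is $u^d$ times a unit. Weierstrass division now holds: the map
$$A\oplus\bigoplus_{l<d}A_0u^l\to A,\qquad(q,r)\mapsto qh+r,$$
is bijective, since it is so on the $(t_1,\dots,t_{c-1})$-adic graded pieces. Dividing $u^d$ by $h$ we get a monic $w\in A_0[u]$ with $wA=hA$ and $A_0[u]/w\cong A/h$. In particular, $A_0[u]\to A/h^n$ is surjective for all $n$.

\emph{Step 3.} Since $A_0[u]/w\cong A/h$, every constructible motive supported on $V(h)$ is covered by Step 1. So it remains to treat $j_!s^*N$. By Lemma \ref{lrig} there is an $s'\in A_0[u]^m$ such that $\delta(s')$ divides $h$ and $\chi_A(s'^*N)\cong\chi_A(s^*N)$. The zero section lies in $V(h)$, and the $!$-restriction of $j_!$ to $V(h)$ is $\chi_A[-1]$. Therefore
$$o^!j_!s^*N\cong o^!j_!s'^*N.$$
Finally, $j_!s'^*N$ is the pullback of the extension by zero of $s'^*N$ from the open subscheme $\{w\delta(s')\ne0\}$ of $\spe A_0[u]$. So Step 1 applies to it.
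\end{proof}

\begin{corollary}\label{cpoint}
For every Noetherian $S$ and every $x\in S$ the functor $x^!$ preserves constructibility.
\end{corollary}
\begin{proof}
By Theorem \ref{tbc} we may replace $S$ by the spectrum of $\widehat{\mathcal O}_{S,x}$. By Cohen's theorem this is a closed subscheme of $\spe\kappa(x)[[t_1,\dots,t_c]]$. Apply Proposition \ref{pser} to the direct image of the given motive.
\end{proof}

\subsection{Formal neighbourhoods in positive characteristic}\label{sp}

In this subsection and the next one, $A$ is a Noetherian ring, and $I$ is an ideal such that $C=A/I$ is a regular J-2 domain. We write $\kappa$ for the fraction field of $C$. By Popescu's theorem the cotangent complex $L_{C/k}$ is the flat module $\Omega=\Omega_{C/k}$. By generic freeness, after inverting an element of $A\setminus I$ we may assume that all $I^n/I^{n+1}$ are free over $C$.

The completion of $A$ need not be a $C$-algebra. We remedy this by extending $C$.

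\begin{lemma}\label{lml}
Let $p>0$, and let a finite subset of $\Omega$ be given. After shrinking $C$, it is contained in a finite free submodule $W\subset\Omega$ such that $\Omega/W$ is flat.
\end{lemma}
\begin{proof}
After shrinking $C$, the subset lies in the span $W$ of $db_1,\dots,db_r$, where the $b_l\in C$ are $p$-independent in $\kappa$. The finite $C$-algebra $C[x_1,\dots,x_r]/(x_l^p-b_l)$ is a domain. Since $C$ is J-2, we may assume that it is regular. Then at each of its points the elements $x_l^p-b_l$ are part of a regular system of parameters of $C[x]$. As $k$ is perfect, their differentials $-db_l$ are linearly independent at that point. Thus $W\otimes\kappa(z)\to\Omega\otimes\kappa(z)$ is injective for all $z\in\spe C$.

It follows that $W\otimes F\to\Omega\otimes F$ is injective for $F=C/\mathfrak p$ with $\mathfrak p$ prime. By d\'evissage it is injective for every finite $C$-module $F$. So $\Omega/W$ is flat.
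\end{proof}

\begin{proposition}\label{pslice}
Let $p>0$. There exist an ind-polynomial $C$-algebra $C'$, a finitely generated ideal $J\subset(t_1,\dots,t_c)$ of $C'[[t_1,\dots,t_c]]$, and a ring map $A\to B=C'[[t]]/J$ with the following properties.
\begin{enumerate}
\item $IB=(t)B$ and $\gr_I(A)\otimes_CC'\cong\gr_{IB}(B)$.
\item For every non-zero $a\in C'$ there is a dense open $U\subset\spe C$ such that $a$ is non-zero in $C'\otimes_C\kappa(z)$ for all $z\in U$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct ind-polynomial maps $C=C_0\to C_1\to\cdots$ and $A/I^{n+1}$-algebras $B_n$ such that
$$B_n/IB_n=C_n,\qquad \gr_I(B_n)=\gr_I(A/I^{n+1})\otimes_CC_n,$$
together with ring sections $C_n\to B_n$. By the local flatness criterion, such a $B_n$ is flat over $A/I^{n+1}$. We start with $B_0=C$.

Given $B_n$, put $D=A/I^{n+2}\otimes_kC_n$ and $\bar D=A/I^{n+1}\otimes_kC_n$. We have surjections $D\to\bar D\to B_n\to C_n$. Let $\gb\subset\gd$ be the kernels of the maps from $D$ to $B_n$ and to $C_n$. Both $\bar D$ and $B_n$ are flat over $A/I^{n+1}$. So base change to $C$ gives
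$$L_{B_n/\bar D}\otimes^L_{B_n}C_n\cong L_{C_n/C\otimes_kC_n}\cong(\Omega\otimes_CC_n)[1].$$
Tensor the transitivity triangle of $D\to\bar D\to B_n$ with $C_n$ and take $H_1$. We get an exact sequence of $C_n$-modules
\begin{equation}\label{eseq}
0\to G\to F\to\Omega\otimes_CC_n\to0,\qquad G=I^{n+1}/I^{n+2}\otimes_CC_n,\quad F=\gb/\gb\gd.
\end{equation}
Here $G$ is finite free. Put
$$C_{n+1}=\Sym(F\otimes G^\vee)\otimes_{\Sym(G\otimes G^\vee)}C_n,$$
where $G\otimes G^\vee$ maps to $C_n$ by evaluation. This is the universal $C_n$-algebra over which $G\to F$ has a retraction $\rho$. It is ind-polynomial because $\Omega$ is flat.

The ring $E=(D/\gb\gd)\otimes_{C_n}C_{n+1}$ is an extension of $B_n\otimes_{C_n}C_{n+1}$ by the ideal $F\otimes C_{n+1}$, and it acts on this ideal through $C_{n+1}$. Hence $\ker\rho$ is an ideal, and we put $B_{n+1}=E/\ker\rho$. Then $I^{n+1}B_{n+1}=G\otimes C_{n+1}$ and $B_{n+1}/I^{n+1}B_{n+1}=B_n\otimes_{C_n}C_{n+1}$. This completes the inductive step.

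Put $C'=\varinjlim C_n$ and $B=\varprojlim(B_n\otimes_{C_n}C')$. Since $I$ is finitely generated, $B$ is $I$-adically complete and $B/I^{n+1}B=B_n\otimes_{C_n}C'$. Generators of $I$ give a surjection $C'[[t]]\to B$. The initial ideal of its kernel $J$ is the extension to $C'$ of $\ker(C[t]\to\gr_IA)$, so it is finitely generated. By completeness $J$ is finitely generated. This proves assertion 1.

All the maps $C_n\otimes\kappa(z)\to C'\otimes\kappa(z)$ are injective. So we can prove assertion 2 for $a\in C_n$ by induction on $n$; the case $n=0$ is clear. Let $a\in C_{n+1}$. It is a polynomial in finitely many elements of $F\otimes G^\vee$. By Lemma \ref{lml}, after shrinking $C$ they lie in $F_W\otimes G^\vee$, where $F_W$ is the preimage of $W\otimes C_n$ in \eqref{eseq}. Define $C_W$ in the same way as $C_{n+1}$, with $F_W$ in place of $F$. Then $C_W$ is a polynomial $C_n$-algebra, and $a$ comes from it. Since $\Omega/W$ is flat, $C_{n+1}$ is ind-polynomial over $C_W$. Hence $C_W\otimes\kappa(z)\to C_{n+1}\otimes\kappa(z)$ is injective for all $z$. It remains to apply the inductive assumption to a non-zero coefficient of the polynomial $a$.
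\end{proof}

\subsection{Formal neighbourhoods in characteristic zero}

In characteristic $0$ we have no analogue of Lemma \ref{lml}, and we argue differently. For $g\in A\setminus I$ let $A_g$ be the $I$-adic completion of $A[1/g]$.

We use the following theorem of Nishimura--Nishimura and Gabber \cite[Main Theorem 1]{KS}: a Noetherian ring that is complete with respect to an ideal with quasi-excellent quotient is quasi-excellent. Our $C$ need not be quasi-excellent. However, by a classical device it can be replaced by a Dedekind domain with the same primes of height one. The end of the proof is in the spirit of Rotthaus's Hilfssatz, which is recalled in \cite{KS}.

\begin{proposition}\label{pqe}
If $p=0$, then $B=\varinjlim_gA_g$ is a quasi-excellent Noetherian local ring, and it is flat over each $A_g$.
\end{proposition}
\begin{proof}
The ring $B$ is local with maximal ideal $IB$. The transition maps are flat, and so are the maps from the $A_g$ to the completion $\hat B$ of the local ring of $A$ at $I$. So $B\to\hat B$ is faithfully flat. Hence $B$ is Noetherian, with completion $\hat B$. By \cite[Theorems 75, 76]{Mat} it suffices to show that the fibres of $B\to\hat B$ are regular. A quotient of $B$ by a prime ideal arises by the same construction from a quotient of some $A_g$. Thus we may assume that $B$ is a domain and consider only the generic fibre.

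Let $\gs\subset\hat B$ be the radical ideal of the singular locus. It is non-zero, because a reduced ring is regular at its minimal primes. It suffices to show that $\gs\cap B\ne0$.

Let $\Sigma\subset A[X]$ consist of the polynomials whose image in $C[X]$ lies in no ideal $\mathfrak pC[X]$ with $\mathfrak p$ a prime of height at most $1$. Put $C^\dagger=\Sigma^{-1}C[X]$. Every ideal of $C[X]$ contains a single polynomial whose coefficients generate the ideal of all coefficients of its elements. Therefore a prime that avoids $\Sigma$ is contained in one of the above ideals $\mathfrak pC[X]$, and so these are exactly the primes of $C^\dagger$. Thus $C^\dagger\otimes_C\kappa$ is a field, and $C^\dagger$ is a Dedekind domain or a field. Having characteristic $0$, it is excellent. Hence the $I$-adic completion $A^\dagger$ of $\Sigma^{-1}A[X]$ is quasi-excellent.

Let $\gs^\dagger\subset A^\dagger$ be the radical ideal of the singular locus, and let $\hat B^\dagger$ be the completed local ring of $A^\dagger$ at $IA^\dagger$. It is also the completed local ring of $\hat B[X]$ at $I\hat B[X]$. So both $A^\dagger\to\hat B^\dagger$ and $\hat B\to\hat B^\dagger$ are regular maps, and
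\begin{equation}\label{esing}
\gs\hat B^\dagger=\gs^\dagger\hat B^\dagger.
\end{equation}

Let $G=\bigoplus G_n$ be the image of $\gr_IA$ in $\gr_I(\hat B/\gs)$. By generic freeness there is a $g\in A\setminus I$ such that all $G_n[1/g]$ are free over $C[1/g]$ and $\gr_I(A^\dagger/\gs^\dagger)[1/g]$ is torsion free over $C^\dagger$. Put
$$\ga_n=\ker\bigl(A[1/g]\to\hat B/(\gs+I^n\hat B)\bigr).$$
We claim that $\ga_n=\ga_{n+1}+I^nA[1/g]$ for all $n$.

Consider the flat $A$-algebra $A'=\Sigma^{-1}A[X][1/g]$. By \eqref{esing}, $\ga_nA'$ is the kernel of $A'\to\hat B^\dagger/(\gs^\dagger+I^n)$. By torsion freeness this gives $A'/\ga_nA'=(A^\dagger/(\gs^\dagger+I^n))[1/g]$. So the claim holds after extension to $A'$. In other words, the first of the inclusions
$$G_n[1/g]\subset\ga_n/\ga_{n+1}\subset G_n\otimes_C\kappa$$
is an equality at every prime of $C[1/g]$ of height at most one. Since $C$ is normal and $G_n[1/g]$ is free, it is an equality. This proves the claim.

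Choose $n$ with $\gs\not\subset I^n\hat B$. The ideal $\ga_n$ generates $\gs+I^n\hat B$, so it has an element whose image is not in $I^n\hat B$. By the claim we can correct this element successively by elements of $I^nA[1/g]$, $I^{n+1}A[1/g]$, \dots, so that it lies in $\ga_{n+1}$, $\ga_{n+2}$, \dots. The limit is an element of $A_g$ whose image in $\hat B$ is non-zero and belongs to $\gs$.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{tfin}
\begin{enumerate}
\item Let $S$ be any Noetherian scheme, and let $i:Z\to S$ be the immersion of an integral closed J-2 subscheme. Then for $M\in\dmc(S)$ the motive $i^!M$ is constructible on a dense open subset of $Z$.

\item Let $f:X\to S$ be a separated morphism of finite type, where $S$ is J-2. Then $f_*$ and $f^!$ preserve constructibility, and $\dmc(S)$ is stable under internal Hom.
\end{enumerate}
\end{theorem}
\begin{proof}
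1. We may assume that $S=\spe A$ and $Z=\spe C$, with $A$ and $C$ as in \S\ref{sp}.

\emph{The case $p>0$.} By Corollary \ref{cpoint} the generic fibre of $i^!M$ is constructible. So after shrinking $C$ there is a distinguished triangle $L\to i^!M\to Q$, where $L$ is constructible and $Q_\kappa=0$. We show that $Q$ vanishes on a dense open subset.

Take $A\to B$ as in Proposition \ref{pslice}. It is acyclic along $Z$ by Theorem \ref{tbc}. Hence $(i^!M)_{C'}\cong o^!\iota_*M_B$, where $\iota:\spe B\to\spe C'[[t]]$ is a finitely presented closed immersion. The ring $C'$ is a domain containing $C$. By Proposition \ref{pser} the motive $Q_{C'}$ is generically constructible. Its generic fibre is zero, so $Q_{C'[1/a]}=0$ for some $a\ne0$.

Let $U$ be the open set given by Proposition \ref{pslice}(2), and let $z\in U$. The spectrum of $C'[1/a]\otimes\kappa(z)$ is a filtered limit of non-empty principal open subsets $V$ of affine spaces over $\kappa(z)$. Each $V$ has a zero-cycle of degree one: it has a rational point if $\kappa(z)$ is infinite, and points over all extensions of large degree otherwise. By Theorem \ref{tcd}(\ref{iend}), the maps $\Hom(K,z^*Q)\to\Hom(K_V,Q_V)$ are injective for $K\in\dmc(\kappa(z))$. Their targets have zero colimit. So $z^*Q=0$, and $Q_U=0$ by Lemma \ref{lpoints}(2).

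\emph{The case $p=0$.} Take $B$ as in Proposition \ref{pqe}. By \cite[Theorem 1.1]{Tem}, every integral scheme of finite type over a quasi-excellent Noetherian $\Q$-scheme has a regular birational blow-up. Hence Theorem \ref{tcd}(\ref{iloc},\ref{iproj}) and induction on dimension show that $\dmc(B)$ is generated by the $\pi_*R_Y(n)$ with $Y$ regular and projective over $B$. The maps $A\to A_g$ are acyclic along $Z$. So by continuity we may replace $A$ by some $A_g$ and assume that $M=\pi_*R_Y$, where $Y$ is projective over $A$ and $Y_B$ is regular. By flatness, $Y$ is regular at all points lying over the generic point of $Z$.

Since $Z$ is J-2, the scheme $Y\times_SZ$ has a finite stratification by regular schemes $T$. Each immersion $i_T:T\to Y$ is a regular immersion on an open set containing the generic fibre of $T\to Z$. By Chevalley's theorem, it is a regular immersion everywhere after shrinking $Z$. Then $i_T^!R_Y$ is constructible by Corollary \ref{cpur}. Now $i^!M$ is a successive extension of the direct images of the $i_T^!R_Y$ under $T\to Z$, and Lemma \ref{lgen} applies.

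2. First let $j:U\to S$ be an open immersion and $N\in\dmc(U)$. We may replace $U$ by the largest open set on which $j_*N$ is constructible. Suppose that its complement $i:Z\to S$ is non-empty. By assertion 1, $i^*j_*N\cong i^!j_!N[1]$ is constructible near a generic point of $Z$. Then $j_*N$ is constructible near this point, which is a contradiction. So $j_*$ preserves constructibility.

Nagata compactification now gives the result for $f_*$. The localization triangle gives it for $i^!$, where $i$ is a closed immersion. Locally $f$ is a closed immersion followed by a smooth morphism, which settles $f^!$. Lastly, $\underline{\Hom}(M_S(X),N)\cong f_*f^*N$ for $X$ affine and smooth over $S$, and the twists of these $M_S(X)$ generate $\dmc(S)$.
\end{proof}

\section{On the Chow weight structure}

All schemes in this section and the next one are Noetherian.

\subsection{The two classes}

For a separated morphism of finite type $f:T\to S$ put $\mbm_S(T)=f_!R_T$.

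\begin{definition}
Let $\dmc(S)_{\le0}$ be the envelope of all $\mbm_S(T)(b)[2b-r]$ with $b\in\Z$ and $r\ge0$. Let $\dm(S)_{\ge0}$ be the class of all $N$ with $\dmc(S)_{\le0}[-1]\perp N$. We write $M\le0$ and $N\ge0$ for membership in these classes. A motive lying in both is \emph{pure}.

We say that \emph{$\wchow$ exists over $S$} if $\dmc(S)_{\le0}$ and $\dmc(S)\cap\dm(S)_{\ge0}$ form a weight structure on $\dmc(S)$.
\end{definition}

For the schemes considered in \cite{BI} this is the weight structure constructed there, by \cite[Theorem 2.2.1(2d)]{BI}. We use the results of \cite{BI} only over fields. In that case $\wchow$ is bounded, and its non-negative part is the envelope of the $\pi_*R_Y(b)[2b+r]$ with $Y$ regular projective and $r\ge0$ \cite[Theorem 2.1.3]{BI}.

\begin{lemma}\label{lw}
\begin{enumerate}
\item The functors $f^*$ and $f_!$ preserve the condition $\le0$. The functors $f_*$ and $f^!$ preserve the condition $\ge0$. The twists $(b)[2b]$ preserve both.

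\item A constructible $M$ is $\le0$ if and only if $x^*M\le0$ for all $x\in S$. A motive $N$ is $\ge0$ if and only if $x^!N\ge0$ for all $x\in S$.

\item If $f$ is a universal homeomorphism, then $N\ge0$ if and only if $f^*N\ge0$.

\item If $S$ is regular, then $R_S$ is pure.

\item Let $S$ be regular and integral with generic point $\eta$. If $N$ is constructible and $N_\eta\ge0$, then $N_U\ge0$ for some dense open $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The statements about $\le0$ are clear on generators. The others follow by adjunction.

2. Every generator over a generic point extends to a generator over a neighbourhood of it. So, by continuity, if $M\le0$ at a generic point, then $M\le0$ on a non-empty open set. The first statement follows from this, assertion 1, the triangle $j_!j^*M\to M\to i_*i^*M$ and Noetherian induction. For the same reason restriction to a generic point preserves the condition $\ge0$, and hence so does $x^!$. The converse is Lemma \ref{lpoints}(1).

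3. The equivalence $f^*$ commutes with the functors $x^!$. So it suffices to treat a purely inseparable field extension $F'/F$. A scheme $T'$ of finite type over $F'$ descends to a scheme $T$ over a finite subextension, and $f^*\mbm_F(T)\cong\mbm_{F'}(T')$. Thus $f^*$ identifies the classes $\le0$, and therefore also their orthogonals.

4. By Corollary \ref{cpur} we have $x^!R_S\cong R(-d)[-2d]$ with $d=\dim S_x$. Apply assertion 2.

5. The spectrum of the perfect closure of $\kappa(\eta)$ is the limit of the regular schemes $U^{1/q}$. Here $U$ is a dense affine open subset of $S$, and $q$ is a power of $p$ (or $q=1$ if $p=0$). By continuity, the pullback of $N$ to some $U^{1/q}$ lies in the envelope of motives $\pi_*R_Y(b)[2b+r]$ with $\pi$ smooth projective and $r\ge0$. Now apply assertions 4, 1 and 3.
\end{proof}

Assertion 2 shows that our definition is forced: no other weight structure on $\dmc(S)$ can have its non-positive part detected at points, as in \cite[Proposition 2.2.3]{BI}.

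\subsection{A criterion for the existence of $\wchow$}

\begin{theorem}\label{tcrit}
For a Noetherian scheme $S$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\wchow$ exists over $S$.
\item[(ii)] $\wchow$ exists over $S$ and is bounded.
\item[(iii)] If $M\in\dmc(S)$, $x\in S$ and $M_{S_x}\ge0$, then $M_U\ge0$ for some open $U\ni x$.
\end{itemize}
These conditions pass to locally closed subschemes. When they hold, every pure motive over an open subscheme of $S$ extends to a pure motive over $S$.
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). To deduce (iii) from (i) we follow the proof of \cite[Lemma 2.2.4]{BI}. Take a triangle $M'\to M\to M''$ with $M'[1]\le0$ and $M''\ge0$. Its first map vanishes over $S_x$, hence over some open $U\ni x$. So $M_U$ is a retract of $M''_U\ge0$.

Now assume (iii). By Lemma \ref{lw}(2), applied to extensions by zero, (iii) passes to open and to closed subschemes.

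\emph{Extending pure motives.} Let $P$ be pure over an open subscheme $j:U\to S$ with $U\ne S$. Since $S$ is Noetherian, it suffices to extend $P$ to a strictly larger open set. Let $i:Z\to S$ be the reduced complement, and let $x$ be a generic point of $Z$. We may remove from $S$ any closed subset of $Z$ that does not contain $x$. In particular, we may assume that $Z$ is integral.

The motive $L=x^*j_*P\cong x^!j_!P[1]$ is constructible by Corollary \ref{cpoint}. Choose a triangle $L'\to L\to L''$ over $\kappa(x)$ with $L'\le0$ and $L''[-1]\ge0$. After shrinking $Z$, its first map extends to a map $K\to i^*j_*P$ with $K\in\dmc(Z)_{\le0}$. Let $K''$ be the cone of this map, and define $P'$ by the triangle
$$P'\to j_*P\to i_*K''.$$
Then $j^*P'\cong P$, $i^*P'\cong K$ and $i^!P'\cong K''[-1]$. So $P'$ is an extension of $i_*K$ by $j_!P$; hence it is constructible and $\le0$. Moreover $x^!P'\cong L''[-1]\ge0$, and all other points of $S_x$ lie in $U$. Thus $P'_{S_x}\ge0$. By (iii) and Lemma \ref{lw}(2), $P'$ is pure on an open set containing $U$ and $x$.

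\emph{Pure motives generate $\dmc(S)$.} Let $\mathcal W$ be the subcategory they generate. Direct images under closed immersions preserve purity. So by Noetherian induction we may assume that $\mathcal W$ contains all constructible motives supported on proper closed subsets. Let $M\in\dmc(S)$, and let $\eta$ be a generic point of $S$. Then $M_\eta$ lies in the subcategory generated by finitely many pure motives. By continuity and (iii), there are an open neighbourhood $j:U\to S$ of $\eta$ and pure motives $P_l$ over $U$ that generate a subcategory containing $j^*M$. Each $P_l$ has a pure extension to $S$, so $j_!P_l\in\mathcal W$ by localization. Hence $j_!j^*M\in\mathcal W$, and $M\in\mathcal W$.

Now Proposition \ref{pws}(2) gives a bounded weight structure whose two halves are contained in our two classes. Since $\dmc(S)_{\le0}\perp\dm(S)_{\ge0}[1]$, both inclusions are equalities by Proposition \ref{pws}(1). This proves (ii).
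\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{tmain}
Let $S$ be a Noetherian J-2 scheme over $k$.
\begin{enumerate}
\item $\wchow$ exists over $S$ and is bounded. It extends to a weight structure on $\dm(S)$.

\item For a separated morphism of finite type $f:X\to S$, the functors $f^*,f_*,f_!,f^!$ act on the categories $\dmc(-)$. Here $f^*$ and $f_!$ preserve non-positive weights, while $f_*$ and $f^!$ preserve non-negative weights. If $f$ is smooth, then $f^*$ preserves both.

\item A constructible $M$ has non-positive (resp.\ non-negative) weights if and only if all $x^*M$ (resp.\ all $x^!M$) do.

\item The non-negative part of $\wchow$ is the envelope of the motives $f_*R_T(b)[2b+r]$, where $f:T\to S$ is separated of finite type, $T$ is regular, $b\in\Z$ and $r\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We verify condition (iii) of Theorem \ref{tcrit}. For $M\in\dmc(S)$ let $E$ be the set of points $y$ at which the condition $y^!M\ge0$ fails.

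Let $y\notin E$, and let $i:Z\to S$ be the closure of $y$. By Theorem \ref{tfin}(1), $i^!M$ is constructible on a dense regular open subset of $Z$. By Lemma \ref{lw}(5,2), some dense open subset of $Z$ does not meet $E$. Consequently, every generic point of the closure $\bar E$ belongs to $E$.

If $M_{S_x}\ge0$, then no point of $E$ specializes to $x$. So $x\notin\bar E$, and $M\ge0$ on $S\setminus\bar E$. This proves (iii). The extension to $\dm(S)$ is given by Proposition \ref{pws}(3).

2, 3. Combine Theorem \ref{tfin}(2), Theorem \ref{tcd}(\ref{isix}) and Lemma \ref{lw}(1,2).

4. These motives are constructible and $\ge0$ by assertion 2 and Lemma \ref{lw}(4). Conversely, let $N\ge0$ be constructible. We may assume that $S$ is reduced. At a generic point, $N$ lies in the envelope of motives $\pi_*R_Y(b)[2b+r]$ with $Y$ regular projective and $r\ge0$. Since $S$ is J-2, the same holds over a non-empty open subscheme $j:U\to S$. Let $i$ be its complement. Then $i^!N$ is constructible and $\ge0$. We conclude by Noetherian induction, using the triangle $i_*i^!N\to N\to j_*j^*N$.
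\end{proof}

\section{Counterexamples and further remarks}

\subsection{Schemes over which $\wchow$ does not exist}\label{sneg}

\begin{proposition}\label{pone}
Suppose that $\wchow$ exists over $S$. Then every integral closed subscheme $Z\subset S$ is geometrically unibranch at all but finitely many of its points of codimension one. If $\dim S\le1$, the converse holds too.
\end{proposition}
\begin{proof}
Apply condition (iii) of Theorem \ref{tcrit} to $R_Z$ at the generic point of $Z$. We find that $R_Z\ge0$ on a dense open subset. This subset contains all but finitely many points of codimension one. Let $x$ be a point of codimension one in it. Let $O$ be the strict henselization of $\mathcal O_{Z,x}$, with closed point $\bar x$ and with $e$ minimal primes. We have to show that $e=1$.

By Lemma \ref{lacyc}(2), $\bar x^!R_O$ is the pullback of $x^!R_Z\ge0$. So
$$\Hom(R,\bar x^!R_O[1])=\varinjlim_F\Hom(\mbm_{\kappa(x)}(\spe F)[-1],x^!R_Z)=0,$$
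where $F$ runs through the finite separable extensions of $\kappa(x)$. By localization, the restriction map $\End(R_O)\to R^e$ to the generic points is surjective. On the other hand, the normalization of each branch of $O$ is a Dedekind domain, by the Krull--Akizuki theorem. So Theorem \ref{tcd}(\ref{iend}) shows that an endomorphism of $R_O$ has the same value at each generic point as at $\bar x$. The image of the restriction map is therefore diagonal, and $e=1$.

Conversely, let $\dim S\le1$; we may assume that $S$ is reduced. Let $M$ be constructible with $M_{S_x}\ge0$, and let $Z$ be a one-dimensional component through $x$. It contains a geometrically unibranch dense affine open subset $U$ that meets no other component. The normalization of $U$ is regular, and it maps to $U$ by a universal homeomorphism. By Lemma \ref{lw}(3,5), the condition $y^!M\ge0$ fails at only finitely many points $y\in Z$. These points are closed and different from $x$. This gives condition (iii) of Theorem \ref{tcrit}.
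\end{proof}

The first example below is an instance of Hochster's construction \cite{Hoc}. The second one is modelled on Gabber's counterexample to constructibility in \'etale cohomology \cite[Exp.~XIX]{ILO}.

\begin{corollary}
For every $k$ and $R$ there are a one-dimensional Noetherian domain and a two-dimensional regular Noetherian ring over which $\wchow$ does not exist.
\end{corollary}
\begin{proof}
Let $\phi(x,y)=y^2+xy-x^3$. The curve $\phi=0$ is geometrically integral and has a node with two branches at the origin. Put
$$\Lambda=k[t,x_1,y_1,x_2,y_2,\dots]/(\phi(x_n,y_n)-t:\ n\ge1).$$
Let $\Lambda'$ be the localization of $\Lambda$ at the complement of the union of the primes $(x_n,y_n)$. The ring $\Lambda/t$ is the tensor product of countably many copies of the coordinate ring of our curve. By \cite[Proposition 1]{Hoc}, $\Lambda'/t$ is a Noetherian domain whose maximal ideals are the $(x_n,y_n)$. Its local rings at these ideals are local rings of the node over field extensions of $k$. So it is one-dimensional and has infinitely many points that are not unibranch.

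The $t$-adic completion $A$ of $\Lambda'$ is Noetherian, since $A/t=\Lambda'/t$ is. The ring $\Lambda$ is flat over $k[t]$, so $t$ is a non-zero-divisor in $A$. Hence the maximal ideals $(x_n,y_n)$ of $A$ have height two, and $A$ is regular. Proposition \ref{pone} applies to both $A/t$ and $A$.
\end{proof}

\subsection{On the heart and on applications}

\begin{rema}\label{rfinal}
1. If $\pi:X\to S$ is proper and $X$ is regular, then $\pi_*R_X(b)[2b]$ is pure by Lemma \ref{lw}. Retracts of such motives are the Chow motives over $S$. In the setting of Theorem \ref{tmain} they need not exhaust the heart.

Indeed, let $O$ be a one-dimensional Noetherian local domain over $k$ whose normalization is not finite. Such rings exist in every characteristic, and they are J-2 \cite[Tag 07PJ]{St}. No connected regular proper $O$-scheme is dominant, since its ring of functions would be a finite $O$-module containing the normalization of $O$. So all Chow motives over $O$ vanish at the generic point. Yet the unit motive of the generic point has a pure extension, by Theorem \ref{tcrit}.

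2. The condition J-2 is not necessary for the existence of $\wchow$. If the node in Hochster's ring is replaced by a cusp, then the regular locus is still not open, but $\wchow$ exists by Proposition \ref{pone}. In dimension at least two we do not know a purely geometric form of condition (iii) of Theorem \ref{tcrit}.

3. Since $\wchow$ is bounded, the general results of \cite{Bon10} apply over every J-2 scheme $S$, exactly as in \cite[\S3]{BI}. In particular, $K_0(\dmc(S))$ is the split Grothendieck group of pure motives. Also, every cohomological functor on $\dmc(S)$ has a functorial weight filtration, and convergent weight spectral sequences that are functorial from $E_2$ on.
\end{rema}

\end{document}
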